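# Secrecy Capacity of Gaussian Channels with Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** With noiseless output feedback, an eavesdropper with noisy observations does not reduce the capacity of a Gaussian channel. This paper treats the case in which the feedback link has Gaussian noise. For white noise and an arbitrary Gaussian eavesdropper, who may tap the input, the output and the feedback signal at once, we give closed-form bounds on the secrecy capacity. They differ by less than 0.21 bit for all parameters, and the gap vanishes uniformly at high power. We find the capacity exactly when the eavesdropper observes a noisy copy of the output, and also when she knows the input. For colored noise, including autoregressive moving average (ARMA) noise, a spectral formula gives the secrecy capacity to within half a bit and gives its high-power limit exactly.

## I. Introduction

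The Schalkwijk–Kailath scheme [1] achieves the capacity of the additive white Gaussian noise (AWGN) channel with noiseless feedback, and its generalizations do the same for ARMA noise [2], [3]. These schemes also hide the message. Without feedback, an eavesdropper costs a positive rate [4], [5]. With noiseless feedback she costs nothing. Gündüz, Brown and Poor [6] showed this for white noise. Li, Liang, Poor and Shamai [7] showed it for ARMA noise, with noisy taps on the input, the output and the feedback link.

These results rely on the sender learning the output with infinite precision. Li et al. gave an achievable rate for quantized feedback and named noisy feedback as an open problem. Their method does not carry over, because linear feedback schemes achieve no positive rate once the feedback has additive Gaussian noise [8]. This raises two questions. How much rate does secrecy cost when the feedback is noisy? What should replace the linear scheme?

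For degraded channels, the secrecy capacity is known with noiseless output feedback [9] and with a secure rate-limited feedback link [10]. In both models the receiver knows what the sender receives. The closest work is that of Bassi, Piantanida and Shamai [11], [12], who gave lower bounds for general memoryless feedback. The upper bound in [11] concerns the case where the feedback comes from sources independent of the channel; see also [13], [14]. General bounds on key rates in networks appear in [15]. The "noisy feedback" of [16] is a different model, in which the receiver jams the eavesdropper. To our knowledge, the secrecy capacity with additive feedback noise was not known in any case where the feedback helps.

We make three contributions.

1. For white noise, we determine the secrecy capacity against every Gaussian eavesdropper to within $\min\{0.21,\frac12\log(1+\frac1{1+P})\}$ bit, where $P$ is the signal-to-noise ratio.
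2. We determine it exactly for Wyner's eavesdropper and for one who knows the input. Against Wyner's eavesdropper, feedback with relative noise variance $\sigma^2$ acts as if her extra noise variance were multiplied by $1+1/\sigma^2$.
3. For colored noise, we determine it to within half a bit and find its limit as $P\to\infty$.

The scheme combines dirty-paper-type coding [17] with random binning in the style of [18], and is related to the modulo scheme of [19]. Its new ingredient is a chain of rotations that makes the codewords white for both receivers. The converse charges the sender for all that she later reveals about past feedback, as in [20], [21]. It then establishes Gaussian optimality by a variant of the rotation argument of Geng and Nair [22].

Sections II and III give the model and preliminaries. Section IV states the results, Section V proves them, and Section VI concludes.

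**Notation:** Logarithms are to base 2, $\log^+=\max\{\log,0\}$, and $C(x)=\frac12\log(1+x)$. The transpose of $u$ is $u^{\mathsf T}$, and $\preceq$ is the positive semidefinite order.

## II. System Model

At time $k$, Alice sends $X_k$. Bob, Alice and Eve respectively receive
$$Y_k=X_k+W_k,\qquad F_k=Y_k+N_k,\qquad Z_k=gX_k+E_k. \tag{1}$$
Here $g$ and $E_k$ are vectors. The process $(W,N,E)$ is stationary, zero-mean and Gaussian, and $W$ is independent of $N$. The process $E$ may be correlated with both. Thus (1) includes the three-tap eavesdropper of [7] with Gaussian tap noises, who observes noisy copies of $X_k$, $Y_k$ and $F_k$.

We consider two cases.

- **White noise.** The vectors $(W_k,N_k,E_k)$ are i.i.d., with $\operatorname{Var}W=1$ and $\operatorname{Var}N=\sigma^2>0$. The covariance of $E$ may be singular.
- **Colored noise.** The process $(W,N,E)$ has a continuous, positive definite spectral density matrix $\Sigma(\theta)$.

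The message $M$ is uniform on $2^{nR}$ values. The input $X_k$ is a function of $M$, $F^{k-1}$ and Alice's private randomness, and $\sum_k\mathbb EX_k^2\le nP$. A rate $R$ is achievable if Bob's error probability and $\frac1nI(M;Z^n)$ tend to zero. The secrecy capacity $C_s$ is the supremum of achievable rates. Our codes satisfy the stronger condition $I(M;Z^n)\to0$.

## III. Preliminaries

### A. Estimation Parameters

Consider one use of the white channel with $X\sim\mathcal N(0,P)$. Afterwards Alice knows $T=(X,F)^{\mathsf T}$. Put
$$c=\frac1{1+P},\qquad \varepsilon=\frac{\operatorname{Var}(X|Z)}P,\qquad \rho=\min_{u\ne0}\frac{\operatorname{Var}(u^{\mathsf T}T|Y)}{\operatorname{Var}(u^{\mathsf T}T|Z)}. \tag{2}$$
So $\rho$ measures Bob's best advantage over Eve in estimating something Alice knows.

Let $K_Y=\operatorname{Cov}(T|Y)=\operatorname{diag}(Pc,\sigma^2)$ and $K_Z=\operatorname{Cov}(T|Z)$. The larger eigenvalue of $K_Y^{-1}K_Z$ is $1/\rho$; call the smaller one $\tau$. Then $\rho>0$, and taking $u^{\mathsf T}T=X$ gives $\rho\varepsilon\le c$. Also $0\le\tau\le1$, because some nonzero $u^{\mathsf T}T$ is independent of $Y$.

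### B. Known Results

*Leftover hashing* [23]. Suppose that, outside an event of probability $\pi_0$, the conditional probability of a discrete variable $A$ given $B$ is at most $2^{-k}$. Then a uniformly random function of $A$ with $k-j$ output bits is, on average over the function, within total variation $O(\pi_0+2^{-j/2})$ of a uniform variable independent of $B$.

*Vector wiretap channel* [24], [25]. Let $Y$ and $Z$ be linear functions of a vector $T$ plus nonsingular Gaussian noise, with Fisher information matrices $\Lambda_Y,\Lambda_Z$. The secrecy capacity under the constraint $\operatorname{Cov}T\preceq K$ is
$$s(K)=\max_{0\preceq K'\preceq K}\frac12\log\frac{\det(I+K'\Lambda_Y)}{\det(I+K'\Lambda_Z)}=\frac12\sum_j\log^+\phi_j. \tag{3}$$
Here the $\phi_j$ are the generalized eigenvalues of $(I+K^{1/2}\Lambda_YK^{1/2},\,I+K^{1/2}\Lambda_ZK^{1/2})$. The function $s$ is nondecreasing, and it is concave by time sharing. By [26], it bounds $I(M;Y)-I(M;Z)$ for every chain $M-T-(Y,Z)$ that meets the constraint.

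*Asymptotic equivalence* [27]. Two bounded sequences of matrices of order $O(n)$ are *equivalent* if their difference has Frobenius norm $o(\sqrt n)$. Toeplitz and circulant matrices with the same continuous symbol are equivalent. Sums and products preserve equivalence. For uniformly positive definite matrices, so do inverses and square roots, and equivalent sequences have log-determinants that differ by $o(n)$.

### C. From Gaussian Processes to Codes

Split time into blocks $0,\dots,m$ of length $L$. In a *test process*, Alice has no message. Let $\mathcal P_i$ be everything she drew or received before block $i$. At the start of block $i$ she draws fresh Gaussian randomness. She then forms three linear functions of it and of $\mathcal P_i$: the input $X_i\in\mathbb R^L$, a public layer $V_i$ and a private layer $U_i$. The layers have dimension at most $L$ and may be empty, and $U_0$ is empty.

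Bold letters collect all blocks. Let $\alpha_i',\alpha_i,\beta_i',\beta_i,\gamma_i$ be the limits, as $L\to\infty$, of $1/L$ times
$$h(V_i|\mathcal P_i),\quad h(V_i,U_i|\mathcal P_i),\quad h(V_i|\mathbf Y),\quad h(U_i|\mathbf Y,\mathbf V),\quad h(U_i|\mathbf Z,\mathbf V,U_1^{i-1}). \tag{4}$$
The process is *regular* if the following hold:

- the limits exist, and the input power is at most some $P'<P$;
- all covariance matrices are bounded uniformly in $L$;
- the conditional covariances in (4), and $\operatorname{Cov}(\mathbf V|\mathbf Y)$, are positive definite uniformly in $L$.

**Proposition 1.** *Consider a regular test process with $\alpha_i'>\beta_i'$ whenever $V_i$ is nonempty. If*
$$0<R<\min\{\alpha_i-\beta_i',\ \gamma_i\}-\beta_i\qquad(1\le i\le m),$$
*then $mR/(m+1)$ is achievable.*

*Proof:* See Section V-A.

## IV. Main Results

### A. White Noise

The converse rests on two propositions. Call $(V,U,T)$ a *triple* if $T=(X,F)^{\mathsf T}$ arises from one channel use with $\mathbb EX^2\le P$, $V$ is a function of $U$, and $U-T-(Y,Z)$ is a Markov chain. Define its gain and its cost by
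$$G=I(U;Y|V)-I(U;Z|V),\qquad D=I(U;F|X,Y).$$

**Proposition 2.** *For every code there is a triple such that*
$$\tfrac1n\big[I(M;Y^n)-I(M;Z^n)\big]=G,\qquad \tfrac1nI(M;Y^n)\le C(P)-D.$$

*Proof:* See Section V-B.

A *scalar description* is a nonzero variable $U_0=u^{\mathsf T}T+N_0$, where $X\sim\mathcal N(0,P)$ and $N_0\sim\mathcal N(0,\nu)$ is independent of everything else, with $\nu\ge0$. Its gain and cost are
$$G_0=\frac12\log\frac{\operatorname{Var}(U_0|Z)}{\operatorname{Var}(U_0|Y)},\qquad D_0=I(U_0;F|X,Y).$$

**Proposition 3.** *For all $\lambda,\mu>0$, every triple satisfies $\lambda G-\mu D\le\sup_{U_0}(\lambda G_0-\mu D_0)$.*

*Proof:* See Section V-C.

**Theorem 1.** *Consider white noise and any eavesdropper in (1). If $\rho\ge1$, then $C_s=0$. If $\rho<1$, then $C_s>0$ and*
$$c+\rho(1-\varepsilon)\,\frac{1-c}{1-\rho\varepsilon}\ \le\ 2^{-2C_s}\ \le\ c+\rho(1-\varepsilon). \tag{5}$$
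*Together with $C_s\ge0$, these bounds determine $C_s$ to within $\min\{\frac12\log\frac43,\ \frac12\log(1+c)\}$ bit.*

Each side of (5) is the exact answer for a natural class of eavesdroppers.

**Theorem 2.** *Consider white noise.*

1. *If $K_Z\succeq K_Y$ and $\rho<1$, the right inequality in (5) is an equality. In particular, if $Z$ is $Y$ plus independent noise of variance $\sigma_e^2$, then*
$$C_s=C(P)-C\!\left(\frac{P}{1+\sigma_e^2(1+1/\sigma^2)}\right). \tag{6}$$
2. *If $Z$ determines $X$ and $\rho<1$, the left inequality in (5) is an equality. That is,*
$$C_s=C(P)-C(\rho P),\qquad \rho=\frac{\sigma^2}{\operatorname{Var}(F|Z)}. \tag{7}$$

*Proof of Theorems 1 and 2:* See Sections V-D and V-E.

Formula (6) becomes the classical capacity [5] as $\sigma\to\infty$, and $C(P)$ as $\sigma\to0$. Formula (7) gives a rate that is secure however small the noise on Eve's input tap may be. If she sees the input and nothing else, then $\rho=\sigma^2/(1+\sigma^2)$.

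**Corollary 1.** *If $Z$ is not independent of $X$, then $C_s<C(P)$ for every $\sigma>0$.*

*Proof:* Either $C_s=0$, or the left side of (5) exceeds $c$ because $\rho>0$ and $\varepsilon<1$. ∎

So secrecy is never free with noisy feedback, although it can be cheap. Let $P=100$ and $\sigma^2=0.01$, and let Eve see $X$ plus independent unit-variance noise. Then $3.037\le C_s\le3.040$. The secrecy capacity is $0$ without feedback and $3.329$ with noiseless feedback.

### B. Colored Noise

For a frequency $\theta$ and $p>0$, consider one use of the complex channel (1) with input variance $p$ and proper Gaussian noise of covariance $\Sigma(\theta)$. Put $c(\theta,p)=\operatorname{Var}(X|Y)/p$, and define $\rho(\theta,p)$ as in (2) with complex $u$. For a positive even step function $p(\theta)$, let
$$\mathcal C(p)=\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac1{c(\theta,p(\theta))}\,d\theta,\qquad \mathcal K(p)=\frac1{4\pi}\int_{-\pi}^{\pi}\log^+\frac1{\rho(\theta,p(\theta))}\,d\theta.$$
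Let $\Gamma(P)$ be the supremum of $\min\{\mathcal C(p),\mathcal K(p)\}$ over such functions with average at most $P$.

By (3), the integrand of $\mathcal K$ is nondecreasing in $p$. Let $\mathcal K_\infty$ be the limit of $\mathcal K(p)$ as the constant function $p$ tends to infinity. This limit is finite if $g\ne0$, since $K_Z$ then stays bounded.

**Theorem 3.** *For colored noise, $|C_s-\Gamma(P)|\le\frac12$. Moreover, $C_s\le\mathcal K_\infty$ for every $P$, and $C_s\to\mathcal K_\infty$ as $P\to\infty$.*

*Proof:* See Section V-F.

Thus the secrecy capacity saturates. In the noiseless-feedback model of [7], it grows like $\frac12\log P$.

## V. Technical Proofs

### A. Proof of Proposition 1

Choose $\delta>0$ so that all the strict inequalities in the hypothesis hold with margin $3\delta$, and let $\eta\ll\delta$. Quantize the layers on a grid of step $\Delta$, and denote the results by $\hat V_i,\hat U_i$.

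Consider any of the conditional Gaussian laws in (4), with dimension $d$ and entropy $h$. By chi-square concentration, its log-density is within $\eta L$ of $-h$ outside an event of exponentially small probability. For small $\Delta$, the log-density varies by at most $\eta L$ on each cube that meets this typical set. Hence, outside an exponentially unlikely event, the quantized vector has two properties:

- (a) its conditional probability is at most $\Delta^d2^{-h+O(\eta)L}$;
- (b) it lies in a list of at most $\Delta^{-d}2^{h+O(\eta)L}$ points, determined by the conditioning variables.

Property (b) still holds when $\mathbf V$ is replaced by $\hat{\mathbf V}$ in the conditioning. Indeed, by regularity the conditional mean moves by only $O(\Delta\sqrt L)$.

Apply independent random functions to obtain an index $H_i$ from $\hat V_i$, and two indices $J_i,M_i$ from $(\hat V_i,\hat U_i)$. Their lengths in bits are, respectively,
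$$L(\beta_i'+\delta)+\dim V_i\,\log\tfrac1\Delta,\qquad L(\beta_i+\delta)+\dim U_i\,\log\tfrac1\Delta,\qquad LR.$$
Indices of empty layers are omitted. The following statements hold up to exponentially small errors, averaged over the functions.

1. By (b), $(\mathbf Y,H_i)$ determines $\hat V_i$. Then $(\mathbf Y,\hat{\mathbf V},J_i)$ determines $\hat U_i$, and hence $M_i$.
2. By (a) and leftover hashing, $H_i$ is uniform given $\mathcal P_i$, since $\alpha_i'>\beta_i'+2\delta$. Conditioning on $H_i$ reduces the exponent in (a) by at most its length plus $\eta L$. Since $\alpha_i-\beta_i'>\beta_i+R+3\delta$, the pair $(J_i,M_i)$ is uniform given $(\mathcal P_i,H_i)$.
3. Since $\gamma_i>\beta_i+R+3\delta$, the pair $(J_i,M_i)$ is uniform given $(\mathbf Z,\mathbf V,U_1^{i-1})$. These variables determine $\mathbf H$ and all earlier pairs. Hence $\mathbf M$ is uniform given $(\mathbf Z,\mathbf H,\mathbf J)$.

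Now reverse the order of generation. Draw $(\mathbf H,\mathbf J,\mathbf M)$ uniformly, and regard $\mathbf M$ as the message. In block $i$, Alice draws her fresh randomness from its conditional law given $\mathcal P_i$ and $(H_i,J_i,M_i)$. This encoder is causal. By statement 2, the joint law of all variables is exponentially close in total variation to that of the test process.

Three quantities are therefore exponentially small on average: the decoding error, the distance of $\mathbf M$ from independence of $\mathbf Z$ given $(\mathbf H,\mathbf J)$, and the probability that the energy exceeds $(m+1)LP$. Fix the functions and a value of $(\mathbf H,\mathbf J)$ for which all three are exponentially small. Let Alice stop transmitting if she would exceed the energy limit.

The message has $O(L)$ bits, so an exponentially small distance from independence implies $I(\mathbf M;\mathbf Z)\to0$. ∎

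### B. Proof of Proposition 2

Let $V_k=(Z^{k-1},Y_{k+1}^n)$ and $U_k=(M,V_k)$. Telescoping $I(M;Z^{k-1},Y_k^n)$, as in [26], gives
$$I(M;Y^n)-I(M;Z^n)=\sum_k\big[I(U_k;Y_k|V_k)-I(U_k;Z_k|V_k)\big].$$

The pair $(Y_k,Z_k)$ is a linear function of $T_k$ plus the residual of $(W_k,E_k)$ after regression on $W_k+N_k$. Both $U_k$ and $T_k$ are functions of the message, Alice's randomness, $W_k+N_k$ and the noises at other times. The residual is independent of all these. Hence $U_k-T_k-(Y_k,Z_k)$ is a Markov chain.

Let $B_k=(M,T^{k-1},Y^{k-1},Z^{k-1})$. Since $I(X_i;Y_i)=I(B_i,X_i;Y_i)$, we have
$$\begin{aligned}
I(X_i;Y_i)&\ge I(M;Y_i|Y^{i-1})+I(T^{i-1},Z^{i-1};Y_i|M,Y^{i-1})\\
&\ge I(M;Y_i|Y^{i-1})+\sum_{k<i}I(F_k;Y_i|B_k,X_k,Y_k^{i-1}).
\end{aligned}$$
The second line uses the chain rule in the order $X_1,F_1,Z_1,X_2,\dots$ and keeps only the terms in $F_k$. Summing over $i$ and exchanging the sums gives
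$$nC(P)\ge I(M;Y^n)+\sum_kI(F_k;Y_{k+1}^n|B_k,X_k,Y_k).$$

The noise $N_k=F_k-Y_k$ is independent of $(B_k,X_k,Y_k)$. So the $k$th summand equals $I(F_k;B_k,Y_{k+1}^n|X_k,Y_k)$, which is at least $I(F_k;U_k|X_k,Y_k)$. To finish, take a uniform time index and include it in both $U$ and $V$. ∎

### C. Proof of Proposition 3

*Step 1: regularization.* The quantities $G$ and $D$ depend only on the separate Gaussian channels $T\to Y$ and $T\to Z$. We may therefore take their noises independent.

Replace $Z$ by $(Z+\sqrt\eta N',\ \sqrt\eta\,T+N'')$, with $N',N''$ standard Gaussian. Adding noise cannot decrease $G$, and the extra observation decreases it by $O(\eta)$. The new $K_Z$ is at most the old one plus $o(1)K_Y$. So each variance ratio grows by at most $o(1)$. Only descriptions with ratio at least 1 matter, so the supremum in the proposition grows by at most $o(1)$.

Passing to a sufficient statistic, we may thus assume that $Z$ is $T$ plus nonsingular Gaussian noise.

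*Step 2: a perturbed functional.* Center $T$. Let $\mathcal L$ be the set of laws of finite sums $\sum_ja_jT_j$, where the $T_j$ are i.i.d. copies of $T$ and $\sum_ja_j^2=1$. This set is closed under forming such sums, and its members have a common covariance. Their squared norms are uniformly integrable. To see this, split $T$ into a centered bounded part, whose sums have bounded fourth moments, and a part that is small in $L^2$.

For $0<\delta<\lambda$, and for triples whose $T$ has law in $\mathcal L$, define
$$\begin{aligned}
\Psi={}&\lambda\big[h(Y|V)-h(Z|V)+h(Z|U)-h(Y|U)\big]\\
&+\mu h(F|X,Y,U)-\delta\big[h(Z|V)+h(Z|U)\big].
\end{aligned}$$
Then $\Psi=\lambda G-\mu D+\mu h(N)+O(\delta)$ uniformly. Its supremum $\Psi^*$ is finite.

*Step 3: rotation.* Take $\ell$ independent copies of a triple with $\Psi\ge\Psi^*-\ell^{-2}$. Let $\mathbf U,\mathbf V$ collect their auxiliaries. Rotate the copies of $T,Y,Z$ by an orthogonal matrix with first row $\ell^{-1/2}(1,\dots,1)$, and mark the results with tildes. The rotated noises are again i.i.d. Put
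$$O_j=(\tilde Z^{j-1},\tilde Y_{j+1}^\ell),\qquad V_j=(\mathbf V,O_j),\qquad U_j=(\mathbf U,O_j).$$
Each $(V_j,U_j,\tilde T_j)$ is a triple with law in $\mathcal L$. Call its value $\Psi_j$.

We use three relations:
$$\begin{aligned}
h(\tilde Y^\ell|\mathbf V)-h(\tilde Z^\ell|\mathbf V)&=\sum_j\big[h(\tilde Y_j|V_j)-h(\tilde Z_j|V_j)\big],\\
h(\tilde Z^\ell|\mathbf V)&\ge\sum_jh(\tilde Z_j|V_j)+I(\tilde Z_1;O_1|\mathbf V),\\
h(\tilde F^\ell|\tilde X^\ell,\tilde Y^\ell,\mathbf U)&\le\sum_jh(\tilde F_j|\tilde X_j,\tilde Y_j,U_j).
\end{aligned}$$
The first follows by telescoping and the second by the chain rule. Both also hold with $U$ in place of $V$. For the third, apply the chain rule to $\tilde F^\ell$. Its $j$th term is conditioned on $\tilde T^{j-1}$, so we may add $\tilde Z^{j-1}$ to the conditioning without changing it, and then drop variables.

Rotation preserves the left sides. Hence, with $I_\ell=I(\tilde Z_1;O_1|\mathbf V)+I(\tilde Z_1;O_1|\mathbf U)$,
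$$\ell\Psi^*-1/\ell\le\sum_j\Psi_j-\delta I_\ell.$$
Since every $\Psi_j\le\Psi^*$, we conclude that $\Psi_1\to\Psi^*$ and $I_\ell\to0$.

*Step 4: the Gaussian limit.* Along a subsequence, the matrices $\mathbb E\operatorname{Cov}(T|U)$ and $\mathbb E\operatorname{Cov}(T|V)$ of the chosen triples converge to limits $K_U\preceq K_V\preceq\operatorname{Cov}T$.

Given $\mathbf U$, the vector $\tilde T_1-\mathbb E[\tilde T_1|\mathbf U]$ is a normalized sum of independent centered vectors. By uniform integrability, its conditional covariance tends to $K_U$ in probability, and the conditional Lindeberg condition holds in probability. Its conditional law therefore tends weakly to $\mathcal N(0,K_U)$, in probability.

By Pinsker's inequality and $I_\ell\to0$, the conditional laws of $\tilde Z_1$ given $\mathbf U$ and given $U_1$ are asymptotically equal in mean total variation. Their characteristic functions are those of $\tilde T_1$ times a fixed nonvanishing factor. So the same Gaussian limit holds conditionally on $U_1$. The same argument applies to $V$, with limit $\mathcal N(0,K_V)$.

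The entropy of a variable plus fixed Gaussian noise is bounded below. It is also weakly lower semicontinuous, because mutual information is. Thus $h(\tilde Y_1|U_1)$ and $h(\tilde Z_1|V_1)$ are asymptotically at least their Gaussian values. The other three entropies have positive coefficients in $\Psi_1$. By the maximum-entropy bound, they are asymptotically at most their Gaussian values.

Hence $\Psi^*$ is at most the value of a jointly Gaussian triple with conditional covariances $K_V$ and $K_U$. We can raise $\operatorname{Var}X$ to $P$ by adding to $X$ an independent Gaussian variable included in $V$ and $U$. Letting $\delta\to0$ reduces the proposition to Gaussian triples.

*Step 5: one scalar suffices.* The following reduction parallels [14]. For a Gaussian triple with $G>0$, let $A=\mathbb E[Y|U]$. Then $I(U;Y|V)=I(A;Y|V)$ and $I(U;Z|V)\ge I(A;Z|V)$. Therefore
$$2^{2G}\le\frac{\operatorname{Var}(A|V,Z)}{\operatorname{Var}(A|V,Y)}.$$
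Let $v$ be the coefficient of $V$ in the regression of $A$ on $(V,Y)$, and put $U_0=A-v^{\mathsf T}V$. Then $\operatorname{Var}(U_0|Y)=\operatorname{Var}(A|V,Y)$ and $\operatorname{Var}(U_0|Z)\ge\operatorname{Var}(A|V,Z)$. Thus $G_0\ge G$. Also $D_0\le D$, because $U_0$ is a function of $U$.

If $G\le0$, take $U_0$ to be pure noise. ∎

### D. Achievability in Theorems 1 and 2

Assume $\rho<1$. The parameters are continuous in $P$, so we suppress the small power backoff that regularity requires. We also let $m\to\infty$ in Proposition 1.

*The rotation scheme.* Let $\Theta=u^{\mathsf T}T$ attain the minimum in (2). Normalize it so that $\operatorname{Var}(\Theta|Z)=1$ and $a:=\operatorname{Cov}(X,\Theta|Z)\ge0$. The eigenvector equation $K_Yu=\rho K_Zu$ gives
$$\operatorname{Var}(\Theta|Y)=\rho,\qquad \operatorname{Cov}(X,\Theta|Y)=\rho a.$$
So $\Xi=X-a\Theta$ is independent of $\Theta$ given $Y$, and also given $Z$.

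Let the inputs be i.i.d. $\mathcal N(0,P)$, with no public layer. After block $i$, Alice computes the vector $\Theta_i$ coordinate by coordinate. For a parameter $b>0$, she sets
$$S_0=\Theta_0,\qquad U_i=X_i+bS_{i-1},\qquad S_i=\frac{b\Theta_i-aS_{i-1}}{\sqrt{a^2+b^2}}. \tag{8}$$
Then
$$U_i=\Xi_i+\sqrt{a^2+b^2}\,\tilde\Theta_i,\qquad \tilde\Theta_i=\frac{a\Theta_i+bS_{i-1}}{\sqrt{a^2+b^2}}.$$

Each map $(\Theta_i,S_{i-1})\mapsto(\tilde\Theta_i,S_i)$ is orthogonal. Hence so is the map $(\Theta_0,\dots,\Theta_m)\mapsto(\tilde\Theta_1,\dots,\tilde\Theta_m,S_m)$. It follows that all coordinates of $U_1,\dots,U_m$ are independent given $\mathbf Y$, and also given $\mathbf Z$. Their conditional variances are
$$P\ \text{ given }\mathcal P_i,\qquad Pc+\rho b^2\ \text{ given }\mathbf Y,\qquad P\varepsilon+b^2\ \text{ given }\mathbf Z. \tag{9}$$

Proposition 1 now gives
$$C_s\ge\frac12\log\frac{\min\{P,\ P\varepsilon+b^2\}}{Pc+\rho b^2}.$$
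Taking $b^2=P(1-\varepsilon)$, or $b\to0$ if $\varepsilon=1$, proves the right inequality in (5).

*Positivity.* Choose $b$ so large that $P\varepsilon+b^2>Pc+\rho b^2$. Use (8) on a small fraction of the coordinates, and put the inputs on the other coordinates in the public layer. Then $\gamma_i>\beta_i$. Also $\alpha_i-\beta_i'-\beta_i$ is close to $C(P)$. Hence $C_s>0$.

*When Eve knows the input.* Now $\varepsilon=0$ and $\rho=\sigma^2/\operatorname{Var}(F|Z)$. We use a Gaussian version of the key-generation scheme of [11]. Take i.i.d. $\mathcal N(0,P)$ inputs and $V_i=X_i$. Let $U_i$ be $F_{i-1}$ plus fresh noise of variance $\nu$. Then $\alpha_i'-\beta_i'=C(P)$, and
$$\alpha_i-\beta_i'-\beta_i=\frac12\log\frac{(1+P)\nu}{\sigma^2+\nu},\qquad \gamma_i-\beta_i=\frac12\log\frac{\sigma^2/\rho+\nu}{\sigma^2+\nu}.$$
For $\nu=\sigma^2/(\rho P)$, both equal $C(P)-C(\rho P)$. ∎

### E. Converse in Theorems 1 and 2

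By Fano's inequality and Proposition 2, an achievable rate $R$ has a sequence of triples with
$$G\ge R-o(1),\qquad D\le C(P)-R+o(1). \tag{10}$$
If $\rho\ge1$, every $G_0$ is at most $0$. Proposition 3 with $\mu\to0$ then gives $G\le0$, so $C_s=0$. From now on assume $\rho<1$. Put $\zeta=\varepsilon/c$ and $\kappa=\rho\zeta\le1$.

*The cost of a scalar description.* Let $r=2^{-2G_0}$, so that $r\ge\rho$. Suppose first that $r<1$ and $r\zeta<1$. The definition of $G_0$ reads
$$(1-r)\nu=u^{\mathsf T}(rK_Z-K_Y)u.$$
This matrix has first diagonal entry $-Pc(1-r\zeta)<0$ and determinant $-Pc\sigma^2(r/\rho-1)(1-r\tau)$. Maximizing over $u_1$ gives
$$(1-r)\nu\le u_2^2\sigma^2\,\frac{(r/\rho-1)(1-r\tau)}{1-r\zeta}.$$
Here $u_2\ne0$, since otherwise $U_0=0$. As $2^{2D_0}=1+u_2^2\sigma^2/\nu$, we obtain
$$2^{2D_0}\ge1+\frac{(1-r)(1-r\zeta)}{(r/\rho-1)(1-r\tau)}, \tag{11}$$
with $D_0=\infty$ if $r=\rho$. If $\rho<r<1$ and $r\zeta\ge1$, inequality (11) is trivial.

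Let $G^*=\frac12\log(1/\rho)$. For $0\le x<G^*$, define
$$\Phi(x)=\begin{cases}\kappa2^{-2x}+\dfrac{(1-\kappa)(1-\rho)}{1-\rho2^{2x}},&\tau<1,\\[2ex] \dfrac{1-\kappa}{1-\rho2^{2x}},&\tau=1.\end{cases}$$
These are the right side of (11) at $r=2^{-2x}$, with $\tau$ replaced by $0$ and by $1$ respectively. In both cases $\Phi(x)\le1$ when $r\zeta\ge1$. Also $\Phi(0)\le1$, where for $\tau=1$ we use $\zeta\ge1$.

*Convexity.* Let $\varphi=\frac12\log^+\Phi$ on $[0,G^*)$. Extend it by $0$ on the negative axis, by its limit at $G^*$, and by $+\infty$ beyond $G^*$. Each term of $\Phi$ is log-convex. So $\varphi$ is convex, nondecreasing and lower semicontinuous.

By (11), every scalar description satisfies $D_0\ge\varphi(G_0)$. The closed convex set $\{D\ge\varphi(G)\}$ lies in $\{G\le G^*,\,D\ge0\}$, and it is stable under decreasing $G$ and increasing $D$. It is therefore an intersection of half-planes $\lambda G-\mu D\le\text{const}$ with $\lambda,\mu>0$. By Proposition 3, it contains the pair $(G,D)$ of every triple.

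*The bound.* Now (10) gives $C_s\le G^*$. For $0<R<C_s$ it also gives $\Phi(R)\le r/c$, where $r=2^{-2R}$. Solving for $r$ yields
$$r\ge\rho+(c-\rho\varepsilon)\frac{1-\rho}{1-\rho\varepsilon}\quad(\tau<1),\qquad r\ge\rho+c-\rho\varepsilon\quad(\tau=1). \tag{12}$$
These are the left and right sides of (5), and the second is at least the first. This proves (5).

If $K_Z\succeq K_Y$, then $\tau=1$, which proves the equality in Theorem 2(1). If $\varepsilon=0$, the left side of (5) is $(1+\rho P)/(1+P)$. Together with Section V-D, this proves (7).

For (6), write $K_Z=K_Y+\operatorname{Var}(Y|Z)vv^{\mathsf T}$ with $v=(Pc,1)^{\mathsf T}$. This gives
$$\frac1\rho=\frac{(1+P)(1+\sigma_e^2+\sigma_e^2/\sigma^2)}{1+P+\sigma_e^2},\qquad 1-\varepsilon=\frac P{1+P+\sigma_e^2}.$$
Substitution in the right side of (5) gives (6).

*The gap.* Put $x=c-\rho\varepsilon\in[0,c]$. The right side of (5) is $r_+=\rho+x$. By (12), the left side satisfies $r_-\ge\rho+x-\rho x\ge\rho$. Hence $r_+/r_-\le1+c$.

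If $\rho+x\le1$, then $\rho x\le(\rho+x)/4$, so $r_-\ge\frac34r_+$. Otherwise $1-r_-\le(1-\rho)(1-x)\le\frac14$. In both cases $\min\{1,r_+\}\le\frac43r_-$. ∎

### F. Proof of Theorem 3

Fix $t>0$.

*Converse.* Write $W^n+N^n=\operatorname{Cov}(W^n+N^n)^{1/2}\xi$ with $\xi$ standard Gaussian, and now let $T=(X^n,\xi)$. The input is a function of the message, Alice's randomness and $\xi$. So $Y^n$ and $Z^n$ are linear functions of $T$ plus nonsingular Gaussian noise independent of $(M,T)$. The matrix $\Lambda_Y$ has rank $n$.

Let $K_X$ and $K_W$ be the covariances of $X^n$ and $W^n$. Then $\operatorname{Cov}T\preceq(1+1/t)\operatorname{diag}(tK_X,I)$. By the first expression in (3), scaling $K$ by $1+1/t$ increases $s(K)$ by at most $\frac n2\log(1+1/t)$. Hence
$$I(M;Y^n)-I(M;Z^n)\le s(\operatorname{diag}(tK_X,I))+\tfrac n2\log(1+1/t). \tag{13}$$

Since $N$ is independent of $W$, conditioning on Alice's randomness and the past noises gives $h(Y^n|M)\ge h(W^n)$. Also $\operatorname{Cov}Y^n\preceq2(K_X+K_W)$. Thus
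$$I(M;Y^n)\le\tfrac12\log\det(I+K_XK_W^{-1})+\tfrac n2. \tag{14}$$

Replace the noise covariance by its circulant counterpart. This replaces $\Lambda_Y$, $\Lambda_Z$ and $K_W^{-1}$ by equivalent matrices. For equivalent positive semidefinite $\Lambda,\Lambda'$,
$$\big|\log\det(I+K'\Lambda)-\log\det(I+K'\Lambda')\big|\le\log\det(I+K'|\Lambda-\Lambda'|).$$
The matrix $|\Lambda-\Lambda'|$ is the sum of one of norm $o(1)$ and a bounded one of rank $o(n)$. So the right side is $o(n)$, uniformly over $\operatorname{tr}K'=O(n)$. The replacement therefore changes (13) and (14) by $o(n)$.

Both bounds are now concave in $K_X$ and invariant under cyclic shifts. Averaging over shifts, we may take $K_X$ circulant, with eigenvalues $p_j$ whose mean is at most $P$. The Fourier transform splits the matrix pair in (3) into $2\times2$ blocks. In the block at frequency $\theta_j$, only the eigenvalue $1/\rho(\theta_j,tp_j)$ can exceed $1$.

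The main terms of (13) and (14), divided by $n$, are thus Riemann sums for $\mathcal K(tp)$ and $\mathcal C(p)$, where $p$ is the step function with values $p_j$. The integrands are continuous in $(\theta,p)$ for $p\ge0$, and they are $O(1+\log(1+p))$. Since the mean of $p_j$ is bounded, large values contribute negligibly. The sums therefore differ from the integrals by $o(1)$, and $p$ can be made positive at negligible cost.

Taking $t=1$ gives $C_s\le\Gamma(P)+\frac12$. Letting $t\to\infty$ in (13) gives $C_s\le\mathcal K_\infty$.

*Achievability.* Fix a positive even step function $p$ with average below $P$. Choose a symmetric finite union of closed intervals $\mathcal B$ on which $\rho<1$. Let it avoid $0$ and $\pi$ and carry all but an arbitrarily small part of the integral $\mathcal K(p)$.

In each block, draw independent Gaussian Fourier coefficients of the input with variances $p(\theta_j)$. Each conjugate pair of frequencies counts as one complex coordinate. Outside $\mathcal B$, put the input in the public layer. On $\mathcal B$, use (8) with $b^2=tpc/\rho$, choosing the phase of $\Theta$ so that $a\ge0$.

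Suppose first that the noise is circulant within blocks and independent across blocks. Then (9) applies at each frequency in $\mathcal B$. The variance given $\mathbf Y$ is $(1+t)pc$, and the variance given $\mathbf Z$ is at least $tpc/\rho$. Summing over frequencies gives $\alpha_i'>\beta_i'$ and, up to the loss from the choice of $\mathcal B$,
$$\alpha_i-\beta_i'-\beta_i\ge\mathcal C(p)-\tfrac12\log(1+t),\qquad \gamma_i-\beta_i\ge\mathcal K(p)-\tfrac12\log(1+1/t). \tag{15}$$

For fixed $m$, the true noise covariance is equivalent to this block-circulant one. Both are uniformly bounded and uniformly positive definite, and the test process uses the same bounded linear maps in both models. So it is regular in the true model, and the limits in (4) are unchanged.

Proposition 1 and (15) with $t=1$ give $C_s\ge\Gamma(P)-\frac12$. For the limit, take a constant $p$ just below $P$ and let $P\to\infty$, so that $\mathcal C(p)\to\infty$. Then let $t\to\infty$. ∎

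## VI. Conclusion

Noise in the feedback link ends free secrecy, and on the AWGN channel its cost is governed by the three parameters in (2). We found the secrecy capacity exactly for two basic classes of eavesdroppers, to within 0.21 bit for all Gaussian eavesdroppers, and to within half a bit for colored noise.

The gap in (5) remains open outside the cases of Theorem 2 and those in which its two sides coincide. In particular, the exact value is unknown for an eavesdropper who sees the input in independent noise. For colored noise, closing the half-bit gap would require the ordinary capacity with noisy feedback, which is also unknown. Finally, our feedback link is passive, and a receiver who encodes the feedback may do better.

## References

[1] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I," *IEEE Trans. Inf. Theory*, 1966.

[2] Y.-H. Kim, "Feedback capacity of stationary Gaussian channels," *IEEE Trans. Inf. Theory*, 2010.

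[3] D. Fay and O. Sabag, "Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk–Kailath scheme," arXiv:2609.12069, 2026.

[4] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, 1975.

[5] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, 1978.

[6] D. Gündüz, D. R. Brown and H. V. Poor, "Secret communication with feedback," arXiv:0812.1713, 2008.

[7] C. Li, Y. Liang, H. V. Poor and S. Shamai, "Secrecy capacity of colored Gaussian noise channels with feedback," arXiv:1801.06702, 2018.

[8] Y.-H. Kim, A. Lapidoth and T. Weissman, "The Gaussian channel with noisy feedback," *Proc. ISIT*, 2007.

[9] R. Ahlswede and N. Cai, "Transmission, identification and common randomness capacities for wire-tape channels with secure feedback from the decoder," in *General Theory of Information Transfer and Combinatorics*, Springer, 2006.

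[10] E. Ardestanizadeh, M. Franceschetti, T. Javidi and Y.-H. Kim, "Wiretap channel with secure rate-limited feedback," *IEEE Trans. Inf. Theory*, 2009.

[11] G. Bassi, P. Piantanida and S. Shamai, "The wiretap channel with generalized feedback: Secure communication and key generation," arXiv:1507.07091.

[12] G. Bassi, P. Piantanida and S. Shamai, "On the capacity of the wiretap channel with generalized feedback," *Proc. ISIT*, 2015.

[13] V. M. Prabhakaran, K. Eswaran and K. Ramchandran, "Secrecy via sources and channels," *IEEE Trans. Inf. Theory*, 2012.

[14] S. Watanabe and Y. Oohama, "Secret key agreement from vector Gaussian sources by rate limited public communication," arXiv:1009.5760, 2010.

[15] A. Gohari and G. Kramer, "Dependence balance and capacity bounds for multiterminal communication and wiretap channels," arXiv:2009.14814.

[16] L. Lai, H. El Gamal and H. V. Poor, "Secrecy capacity of the wiretap channel with noisy feedback," arXiv:0710.0865, 2007.

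[17] M. H. M. Costa, "Writing on dirty paper," *IEEE Trans. Inf. Theory*, 1983.

[18] M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[19] A. Ben-Yishai and O. Shayevitz, "The Gaussian channel with noisy feedback: Improving reliability via interaction," arXiv:1501.06671, 2015.

[20] I. Csiszár and P. Narayan, "Common randomness and secret key generation with a helper," *IEEE Trans. Inf. Theory*, 2000.

[21] C. Choudhuri, Y.-H. Kim and U. Mitra, "Causal state communication," *IEEE Trans. Inf. Theory*, 2013.

[22] Y. Geng and C. Nair, "The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages," *IEEE Trans. Inf. Theory*, 2014.

[23] R. Renner and S. Wolf, "Simple and tight bounds for information reconciliation and privacy amplification," *Proc. ASIACRYPT*, 2005.

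[24] T. Liu and S. Shamai, "A note on the secrecy capacity of the multiple-antenna wiretap channel," *IEEE Trans. Inf. Theory*, 2009.

[25] R. Bustin, R. Liu, H. V. Poor and S. Shamai, "An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel," *EURASIP J. Wireless Commun. Netw.*, 2009.

[26] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, 1978.

[27] R. M. Gray, "Toeplitz and circulant matrices: A review," *Found. Trends Commun. Inf. Theory*, 2006.
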